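\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Corollary,sibling=thm]{cor}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Negative subvarieties and the effective cones of $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's theorem that effective cones of cycles on $\Mgnb$ have infinitely many extremal rays. The proof quotes no earlier extremality result. It produces infinitely many rigid and extremal subvarieties of codimension $k$ in a larger range, namely for
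\begin{itemize}
\item $g\geq 1$ and $2\leq k\leq \min(n,n+g-3)$, and
\item $g\geq 1$, $n\geq\max(3,g+1)$ and $k=1$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

A first question about the cone $\Eff^k(\Mgnb)$ of effective codimension-$k$ cycles on the moduli space of stable pointed curves is whether finitely many cycles generate it. Mullane~\cite{MullaneH} proved that this cone has infinitely many extremal rays, and so is not rational polyhedral, when
\begin{enumerate}
\item[(i)] $g\geq3$, $n\geq g-1$ and $k=2$;
\item[(ii)] $g\geq 2$ and $1\leq k\leq\min(n-g,g)$;
\item[(iii)] $g=1$ and $1\leq k\leq n-2$.
\end{enumerate}
The purpose of this paper is to give a simpler proof, which also enlarges the range.

The case $k=1$ is due to Chen and Coskun~\cite{ChenCoskun} for $g=1$ and to Mullane~\cite{MullaneD} for $g\geq2$, and these divisors are the input of~\cite{MullaneH}. For (i), Mullane glues them into the boundary by the method of~\cite{ChenCoskunH}. This uses the pseudo-stable contraction and the injectivity of a pushforward, which he checks on eight families of test surfaces. For (ii) and (iii) he builds cycles from strata of differentials. In (ii) this relies on the classification of their connected components, on their degenerations, and on enumerative arguments in genus two and three. Further examples come from quadratic differentials~\cite{MullaneK}.

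The gluing method has since been developed by Blankers~\cite{Blankers} and Choi~\cite{Choi}. Choi replaces contractions by nef divisors. For $k\geq 2$ he obtains infinitely many extremal rays when $g\geq3$ and $n\geq 2k-2$ (another version of the preprint states $n\geq 2k-3$ for $k\geq3$), and non-polyhedrality when $g\geq1$ and $n\geq k+5$. His extremal cycles also start from known ones and require the injectivity of pushforwards.

In this paper we certify each cycle by a single inequality. Call a subvariety $Z$ \emph{negative} if some linear functional on numerical cycle classes is negative on $Z$ and non-negative on every other subvariety of the same dimension. Such a $Z$ is rigid and extremal. In \S\ref{boundary} we treat all higher codimensions and all positive genera with one family of cycles.

\begin{restatable}{thm}{Higher}\label{thm:higher}
For $g\geq1$ and $2\leq k\leq\min(n,n+g-3)$, there are infinitely many negative subvarieties of codimension $k$ in $\Mgnb$.
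\end{restatable}

These subvarieties parametrise curves with an elliptic tail carrying $p_1,\dots,p_k$, where $p_j=a_jp_1$ in the group law. For $k=2$ and $a_2=a\geq 2$, the functional comes from the divisor class
\[
(a^2-a-1)\,\pi_2^*\psi_1+a\,\psi_1+(a-1)\,\delta_{1:\{1,2\}}.
\]
The first two terms are nef, so only subvarieties of $\Delta_{1:\{1,2\}}$ need attention. That divisor is swept out by blown-up products $E\times E$, and on these surfaces the class restricts to the $(-1)$-curve $p_2=ap_1$. For larger $k$ we add up such functionals. The $(-1)$-curves are the covering curves of~\cite[\S4.1]{ChenCoskun}; see also~\cite{ChenPatel}. Gluing the corresponding divisors into the boundary, and cutting cycles with a pulled-back ample class, are ideas of~\cite{ChenCoskunH}. Sums of an ample class and a boundary class are used in~\cite{Choi} to confine cycles to the boundary. The explicit class above is what removes the need for an injectivity statement.

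Since (ii) and (iii) include $k=1$, in \S\ref{divisors} we also reprove the existence results of~\cite{ChenCoskun} and~\cite{MullaneD}.

\begin{restatable}{thm}{Divisors}\label{thm:divisors}
For $g\geq1$ and $n\geq\max(3,g+1)$, there are infinitely many negative divisors in $\Mgnb$.
\end{restatable}

As in~\cite{MullaneD}, negativity comes from a degenerate fibre with an extra component in the boundary, in the manner of Zariski's lemma. We take an Abel--Jacobi map and pull back the image of the diagonal $p_1=p_2=p_3$, in place of the theta divisor. The extra component is then present by construction, and no class computation or irreducibility theorem is needed. Together the two theorems give the main result.

\begin{restatable}{cor}{Cones}\label{cor:cones}
In the ranges of Theorems~\ref{thm:higher} and~\ref{thm:divisors}, and in particular in cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}, the cone $\Eff^k(\Mgnb)$ has infinitely many extremal rays spanned by rigid subvarieties. Neither this cone nor its closure is polyhedral.
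\end{restatable}

Our cycles generally differ from those of~\cite{MullaneH}, and we do not reprove the statements made there about individual strata of differentials. Mullane's cycles in (ii) and (iii) meet the interior $\M_{g,n}$. In \S\ref{interior}, which is not needed for the corollary, we recover this feature and remove the bound $k\leq g$.

\section{Preliminaries}

\subsection{Rigid and extremal cycle classes}
We work over $\mathbb{C}$, and subvarieties are closed and irreducible. We compute on the moduli stacks, whose cycles with real coefficients are identified with those of the projective coarse spaces. Let $N_d(X)$ be the space of real $d$-cycles on $X$ modulo numerical equivalence, and let $\Eff_d(X)=\Eff^{\dim X-d}(X)$ be the cone generated by subvarieties. A subvariety $Z$ is \emph{extremal} if its class spans an extremal ray of this cone. It is \emph{rigid} if every effective cycle with class proportional to $[Z]$ is supported on $Z$.

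The next proposition extends the familiar covering curve criterion for divisors~\cite[Lemma 4.1]{ChenCoskun}.

\begin{prop}\label{criterion}
A negative subvariety of a projective variety $X$ is rigid and extremal. If $X$ has infinitely many negative subvarieties of dimension $d$, then they span distinct rays, and neither $\Eff_d(X)$ nor its closure is polyhedral.
\end{prop}

\begin{proof}
Let $Z$ be negative of dimension $d$, with functional $\ell$. Put $\deg V=A^d\cdot V$ for an ample class $A$, and choose $\mu>0$ so that $\ell'=\ell+\mu\deg$ vanishes on $Z$. Then $\ell'$ is strictly positive on every other $d$-dimensional subvariety. So an effective cycle on which $\ell'$ vanishes is a multiple of $Z$, which gives both rigidity and extremality. Moreover, $\ell'$ cuts out a face of $\Eff_d(X)$, and of its closure, containing the class of $Z$ and of no other subvariety. A polyhedral cone has only finitely many faces.
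\end{proof}

\subsection{Divisor classes}\label{classes}
Let $\pi_i$ forget the $i$th marked point, and let $\psi_i$ be the cotangent class at that point. Let $\Delta_{h:I}$, with class $\delta_{h:I}$, be the divisor of curves with a node cutting off a subcurve of genus $h$ marked by $I$. We use three standard facts; see~\cite{Knudsen} and~\cite[Chapters XIII, XIV and XVII]{ACG}.
\begin{enumerate}
\item[(a)] The morphism $\pi_i$ is the universal curve, and $\psi_i$ is the class of its relative dualising sheaf twisted by the marked sections.
\item[(b)] Each $\psi_i$ is nef.
\item[(c)] Suppose a family is obtained by gluing two families along sections $q$ and $q'$, and that in each fibre the resulting node is the unique node of type $(h,I)$. Then $\delta_{h:I}$ restricts to $-\psi_q-\psi_{q'}$ on the base.
\end{enumerate}

\subsection{Forgetful morphisms}
Let $\pi:\Mb_{g,m+1}\to\Mb_{g,m}$ forget one point. For $j=1,\dots,s$ let
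\[
\vartheta_j:\Mb_{g,m+s}\longrightarrow\Mb_{g,m+1}
\]
keep the $m$ points retained by $\pi$ together with the $j$th of the $s$ additional points. Thus $\pi\circ\vartheta_j$ does not depend on $j$. The following is a numerical form of the pushforward argument of~\cite{ChenTarasca} and~\cite[\S6]{MullaneH}.

\begin{prop}\label{sum}
Let $Z_1,\dots,Z_s\subset\Mb_{g,m+1}$ be negative subvarieties with $\dim Z_j=\dim\pi(Z_j)=d$. There is a linear functional $\ell$ on $N_d(\Mb_{g,m+s})$ such that a $d$-dimensional subvariety $V$ has $\ell(V)<0$ if and only if $\vartheta_j(V)=Z_j$ for all $j$.
\end{prop}

\begin{proof}
Let $A$ be ample on $\Mb_{g,m}$ and put $h(V)=A^d\cdot\pi_*\vartheta_{j*}V\geq0$, which is independent of $j$. Scale the functional $\ell_j$ of $Z_j$ so that $\ell_j(Z_j)=-A^d\cdot\pi_*Z_j$. If $\vartheta_j(V)=Z_j$, then $\ell_j(\vartheta_{j*}V)=-h(V)<0$. Otherwise $\ell_j(\vartheta_{j*}V)\geq0$. So we may take
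\[
\ell(V)=(s-1)h(V)+\sum_{j=1}^s\ell_j(\vartheta_{j*}V).\qedhere
\]
\end{proof}

\section{Extremal cycles from elliptic tails}\label{boundary}

Fix $g\geq1$ and $r\geq0$ with $g+r\geq3$, and set $d=3g-3+r$. For $k\geq2$ and distinct integers $a_2,\dots,a_k\geq2$, let
\[
Z(a_2,\dots,a_k)\subset\Mb_{g,r+k}
\]
be the closure of the following locus of one-nodal curves $C\cup_qE$. The component $C$ is smooth of genus $g-1$ and carries the last $r$ points. The component $E$ is a smooth elliptic curve with origin at the node $q$, and it carries $p_1,\dots,p_k$, with $p_j=a_jp_1$ for $j=2,\dots,k$.

This locus is parametrised by a dense open subset of $\M_{g-1,r+1}\times\M_{1,2}$, which has dimension $d$. Forgetting $p_2,\dots,p_k$ maps its closure onto $\Delta_{1:\{1\}}\subset\Mb_{g,r+1}$, which also has dimension $d$. Hence $Z(a_2,\dots,a_k)$ is irreducible of dimension $d$ and codimension $k$.

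We begin with $k=2$. The divisor $\Delta_{1:\{1,2\}}$ is the image of the finite gluing morphism
\[
\xi:\Mb_{g-1,r+1}\times\Mb_{1,3}\longrightarrow\Mb_{g,r+2}.
\]
Forgetting $p_1$ and $p_2$ gives a flat morphism
\[
\tau:\Mb_{g-1,r+1}\times\Mb_{1,3}\longrightarrow T:=\Mb_{g-1,r+1}\times\Mb_{1,1},\qquad \dim T=d-1.
\]
Over a point of $T$ where $C$ and $E$ are smooth, the fibre $S$ of $\tau$ is the blow-up at $(q,q)$ of the surface $E\times E$ of pairs $(p_1,p_2)$. For $a\geq 2$ let $B_a\subset S$ be the proper transform of the graph $\Gamma_a=\{p_2=ap_1\}$. The graph is a smooth elliptic curve through $(q,q)$, so $\Gamma_a^2=0$ and $B_a^2=-1$. On $\Mb_{g,r+2}$ define
\[
L_a=(a^2-a-1)\,\pi_2^*\psi_1+a\,\psi_1+(a-1)\,\delta_{1:\{1,2\}}.
\]
All three coefficients are positive.

\begin{prop}\label{restriction}
If $E$ has no complex multiplication, then $\xi^*L_a|_S$ is numerically equivalent to $B_a$.
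\end{prop}

\begin{proof}
Let $f_1,f_2,f_3$ be the classes of $\{p_1=q\}$, $\{p_2=q\}$ and $\{p_1=p_2\}$ on $E\times E$. They form a basis of $N_1(E\times E)$, with $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\neq j$. Their intersection numbers with $\Gamma_a$ are $1$, $a^2$ and $(a-1)^2$. Pulling back to $S$ and writing $e$ for the exceptional curve, we get
\begin{equation}\label{Ba}
B_a\equiv a(a-1)f_1-(a-1)f_2+af_3-e.
\end{equation}

The first projection $S\to E$ is the family of stable curves marked by $q$ and $p_1$. Its relative dualising sheaf has class $e$, and its marked sections have classes $f_2-e$ and $f_3-e$. So $\psi_2|_S=f_2+f_3-e$ by \S\ref{classes}(a). By the symmetry among the three points $p_1,p_2,q$,
\[
\psi_1|_S=f_1+f_3-e,\qquad \psi_q|_S=f_1+f_2-e.
\]
Once $p_2$ is forgotten, $\psi_1$ restricts to $\omega_E(q)=\OO_E(q)$ as $p_1$ moves on $E$. Hence $\pi_2^*\psi_1|_S=f_1$.

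In each curve parametrised by $S$, the glued node is the only node cutting off a genus one subcurve marked by $\{1,2\}$. Indeed, such a subcurve cannot contain $C$, which has genus at least two or carries a marked point because $g+r\geq3$. Nor can it be a proper part of the genus one side, since the rest of that side would be an unstable rational bridge. As the pointed curve $C$ is constant, \S\ref{classes}(c) gives $\delta_{1:\{1,2\}}|_S=-\psi_q|_S$. Therefore
\[
\xi^*L_a|_S=(a^2-a-1)f_1+a(f_1+f_3-e)-(a-1)(f_1+f_2-e),
\]
which is the right side of~\eqref{Ba}.
\end{proof}

\begin{prop}\label{codimtwo}
For $a\geq2$ the subvariety $Z(a)\subset\Mb_{g,r+2}$ is negative.
\end{prop}

\begin{proof}
Let $\varphi:\Mb_{g,r+2}\to\Mb_{g,r}$ forget $p_1$ and $p_2$, and let $H$ be ample on $\Mb_{g,r}$. For a $d$-dimensional subvariety $V$ put
\[
\ell(V)=L_a\cdot(\varphi^*H)^{d-1}\cdot V.
\]
If $V\not\subset\Delta_{1:\{1,2\}}$, then $\delta_{1:\{1,2\}}\cdot V$ is effective. Since $\psi_1$, $\pi_2^*\psi_1$ and $\varphi^*H$ are nef, $\ell(V)\geq0$.

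Otherwise $V=\xi(V')$ for a prime divisor $V'$. The morphism $\varphi\circ\xi$ is $\tau$ followed by the finite gluing morphism $T\to\Mb_{g,r}$, and $H^{d-1}$ pulls back to a zero-cycle of positive degree on $T$. So $\xi^*(\varphi^*H)^{d-1}$ is numerically a positive multiple of a fibre of $\tau$. Take a very general fibre $S$, so that $V'|_S$ is an effective divisor, possibly zero. By the projection formula and Proposition~\ref{restriction}, $\ell(V)$ is a positive multiple of
\[
B_a\cdot V'|_S.
\]
Let $Z'$ be the prime divisor swept out by the curves $B_a$, so that $\xi(Z')=Z(a)$. If $V'\neq Z'$, then $V'|_S$ does not contain $B_a$, and the intersection number is non-negative. If $V'=Z'$, then it is $B_a^2=-1$.
\end{proof}

\Higher*

\begin{proof}
Put $r=n-k$, so that $r\geq0$ and $g+r\geq3$. For $j=2,\dots,k$ let $\vartheta_j:\Mgnb\to\Mb_{g,r+2}$ keep $p_1$, $p_j$ and the last $r$ points. Each $Z(a_j)$ is negative, and $\pi_2(Z(a_j))=\Delta_{1:\{1\}}$ has dimension $d$. By Proposition~\ref{sum}, some functional is negative on exactly those $d$-dimensional subvarieties $V$ with $\vartheta_j(V)=Z(a_j)$ for all $j$.

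The subvariety $Z(a_2,\dots,a_k)$ has this property, and we claim it is the only one. Take a general curve in such a $V$ and forget $p_2,\dots,p_k$. The stabilisation is a general curve $C\cup_qE$ in $\Delta_{1:\{1\}}$, and the stabilisation map sends $p_j$ to $a_jp_1\in E$. The images of all $n$ marked points are thus distinct smooth points, so no component was contracted. Hence the curve lies in $Z(a_2,\dots,a_k)$, which proves the claim.

So every $Z(a_2,\dots,a_k)$ is negative. Different tuples $(a_2,\dots,a_k)$ give different subvarieties, as a very general $p_1$ is not torsion.
\end{proof}

\section{Extremal divisors from Abel--Jacobi maps}\label{divisors}

We use the following observation about a smooth curve $C$ of genus $g$ and positive integers $c_i$.
\begin{equation}\label{AJ}
\text{The image of } C^m\to\Pic(C),\ (x_i)\mapsto\OO_C\Bigl(\sum c_ix_i\Bigr),\text{ has dimension }\min(m,g).
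\end{equation}
Indeed, the columns of the differential are non-zero multiples of the images of the $x_i$ under the canonical map, and the canonical image of $C$ lies in no hyperplane.

Let $g\geq1$ and $n\geq\max(3,g+1)$. Let $\XX$ be the moduli space of smooth genus $g$ curves with $n$ points that are allowed to coincide. It is a fibre power of the universal curve over a base $\BB$. Here $\BB=\M_g$ if $g\geq2$, while $\BB=\M_{1,1}$, with marked point $p_3$, if $g=1$. Let $\UU\subset\Mgnb$ be the open set of curves consisting of a smooth genus $g$ component and rational tails. Contracting the tails gives a proper morphism $\rho:\UU\to\XX$, which is an isomorphism over $\M_{g,n}$.

For an integer $a\geq0$ let $\JJ_a\to\BB$ be the relative Picard variety of degree $a+g$, and consider
\[
u_a:\XX\longrightarrow\JJ_a,\qquad (C,p_1,\dots,p_n)\longmapsto\OO_C(ap_1+p_2+\dots+p_{g+1}).
\]
Both spaces are smooth and irreducible. The morphism $u_a$ is proper, and it is surjective by~\eqref{AJ}.

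Now let $a\geq1$, and put
\[
\Sigma=\{p_1=p_2=p_3\}\subset\XX,\qquad W_a=u_a(\Sigma).
\]
Each fibre of $W_a$ over $\BB$ has dimension $g-1$. For $g\geq2$ this follows from~\eqref{AJ}, and for $g=1$ the fibre is a point. As $\Sigma$ is irreducible, $W_a$ is a prime divisor in $\JJ_a$. So $u_a^{-1}(W_a)$ has pure codimension one, and we choose an irreducible component $Y_a$ of it that contains $\Sigma$.

By~\eqref{AJ}, $u_a$ maps every diagonal $\{p_i=p_j\}$ onto $\JJ_a$. Hence $Y_a$ is not a diagonal, and so it meets $\M_{g,n}$. Let $D_a$ be the closure of $Y_a\cap\M_{g,n}$ in $\Mgnb$.

\begin{prop}\label{Dnegative}
For $a\geq1$ the divisor $D_a$ is negative.
\end{prop}

\begin{proof}
Let $v=u_a\circ\rho$, and let $F$ be a general fibre of the proper morphism $v:D_a\cap\UU\to W_a$. It has pure dimension $c=\dim\XX-\dim\JJ_a\geq1$. It meets $\rho^{-1}(\Sigma)$, because $\rho(D_a\cap\UU)=Y_a$ contains $\Sigma$ and $\Sigma$ maps onto $W_a$. Let $A$ be ample on $\Mgnb$ and put
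\[
\ell(V)=V\cdot A^{c-1}\cdot F.
\]
By generic flatness this does not depend on the general fibre chosen. A prime divisor $V\neq D_a$ contains no component of a general $F$. So $\ell(V)\geq0$, and the inequality is strict if $V$ meets a general $F$.

On $\UU$ write $v^*W_a=mD_a+R$, where $m>0$ and $R$ is effective and does not contain $D_a$. The set $\rho^{-1}(\Sigma)$ is the union of the divisors $\Delta_{0:I}\cap\UU$ with $I\supseteq\{1,2,3\}$. These map into $W_a$, so they are components of $R$. Thus $R$ meets $F$, and its closure satisfies $\ell(\overline R)>0$. But $v^*\OO(W_a)$ is trivial on $F$, since $v(F)$ is a point. Hence $m\,\ell(D_a)=-\ell(\overline R)<0$.
\end{proof}

\begin{prop}\label{Ddistinct}
The divisors $D_a$ for $a\geq1$ are pairwise distinct, and $\pi_1(D_a)=\Mb_{g,n-1}$.
\end{prop}

\begin{proof}
Let $\XX\to\XX'$ forget $p_1$. The image of $Y_a$ is closed and irreducible, and it contains the image of $\Sigma$, which is the divisor $\{p_2=p_3\}$. It is not equal to this divisor, because $Y_a$ is not a diagonal. So $Y_a$ maps onto $\XX'$, which proves the second assertion.

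Suppose that $Y_a=Y_b$ with $a\neq b$. Over a point $[C]\in\BB$, choose a component $Y$ of the fibre of $Y_a$ that maps onto the fibre of $\XX'$. Since $u_0$ does not involve $p_1$, it maps $Y$ onto $\Pic^g(C)$. So the differential of $u_0|_Y$ has rank $g$ at some smooth point $y\in Y$.

Trivialise the tangent bundle of $\Pic(C)$ by translations. The differential of $u_t|_Y$ at $y$ is then a matrix $M_0+tM_1$, where $M_1$ is the contribution of $p_1$ and has rank at most one. Its $g\times g$ minors are therefore polynomials in $t$ of degree at most one. They all vanish at $t=a$ and $t=b$, because $u_a(Y)$ and $u_b(Y)$ have dimension at most $g-1$. So they vanish at $t=0$, a contradiction.
\end{proof}

The two propositions prove the second theorem.

\Divisors*

We can now deduce the structure of the cones.

\Cones*

\begin{proof}
By Proposition~\ref{criterion} it remains only to compare the ranges. In case (i) we have $k=2\leq n\leq n+g-3$, so Theorem~\ref{thm:higher} applies. In cases (ii) and (iii) we have $k\leq n-2\leq\min(n,n+g-3)$, so it applies whenever $k\geq2$. If $k=1$ in these cases, then $n\geq\max(3,g+1)$ and Theorem~\ref{thm:divisors} applies.
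\end{proof}

\section{Extremal cycles meeting the interior}\label{interior}

Applying Proposition~\ref{sum} to the divisors $D_a$ gives a supplement to the main result.

\begin{prop}
Let $g\geq1$ and $1\leq k\leq n-\max(2,g)$. Then infinitely many extremal rays of $\Eff^k(\Mgnb)$ are spanned by subvarieties that meet $\M_{g,n}$.
\end{prop}

\begin{proof}
Put $m=n-k$ and take distinct $a_1,\dots,a_k\geq1$. By Propositions~\ref{Dnegative} and~\ref{Ddistinct}, Proposition~\ref{sum} applies to the divisors $D_{a_j}\subset\Mb_{g,m+1}$ with $\pi=\pi_1$. Let $\ell$ be the resulting functional.

On a general fibre of $\pi_1$, these divisors cut out disjoint non-empty finite sets that avoid the marked points. So the general fibre of $\bigcap_j\vartheta_j^{-1}(D_{a_j})\to\Mb_{g,m}$ is finite, non-empty and contained in $\M_{g,n}$. The codimension-$k$ subvarieties on which $\ell$ is negative are exactly the components $V_1,\dots,V_N$ of this intersection that dominate $\Mb_{g,m}$. There is at least one, and each meets $\M_{g,n}$.

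Let $\mu>0$ be the least number such that $\ell+\mu\deg$ is non-negative on all the $V_i$. This functional is strictly positive on every other subvariety of codimension $k$. It therefore cuts out a non-zero face of $\Eff^k(\Mgnb)$ generated by some of the $V_i$, and one of these spans an extremal ray. The pushforward $\vartheta_{1*}$ maps this ray onto the ray of $D_{a_1}$, so varying $a_1$ gives infinitely many rays.
\end{proof}

For $g=1$ these cycles can also be chosen rigid. With origin $p_3$, the divisor $D_a$ is given by $p_2=-ap_1$. Using $\pi_2$ in place of $\pi_1$ therefore gives $N=1$, so that $V_1$ is negative. For $g,k\geq2$ we make no claim about the rigidity of the cycles in this section.

\begin{thebibliography}{99}

\bibitem{ACG}
E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{Blankers}
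V.~Blankers, \emph{Extremality of rational tails boundary strata in $\Mgnb$}, arXiv:2002.12403.

\bibitem{ChenCoskun}
D.~Chen and I.~Coskun, \emph{Extremal effective divisors on $\Mb_{1,n}$}, Math. Ann. 359 (2014), 891--908.

\bibitem{ChenCoskunH}
D.~Chen and I.~Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, Proc. Lond. Math. Soc. (3) 111 (2015), 181--204.

\bibitem{ChenPatel}
D.~Chen and A.~Patel, \emph{Extremal effective divisors of Brill--Noether and Gieseker--Petri type in $\Mb_{1,n}$}, arXiv:1407.4877.

\bibitem{ChenTarasca}
D.~Chen and N.~Tarasca, \emph{Extremality of loci of hyperelliptic curves with marked Weierstrass points}, Algebra Number Theory 10 (2016), 1935--1948.

\bibitem{Choi}
D.~Choi, \emph{Extremal effective cycles and nef line bundles on $\overline{\mathrm{M}}_{g,n}$}, arXiv:2606.25576.

\bibitem{Knudsen}
F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. 52 (1983), 161--199.

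\bibitem{MullaneD}
S.~Mullane, \emph{On the effective cone of $\Mgnb$}, Adv. Math. 320 (2017), 500--519.

\bibitem{MullaneH}
S.~Mullane, \emph{On the effective cone of higher codimension cycles in $\Mgnb$}, arXiv:1710.09044.

\bibitem{MullaneK}
S.~Mullane, \emph{$k$-differentials on curves and rigid cycles in moduli space}, arXiv:1905.03241.

\end{thebibliography}

\end{document}
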